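\documentclass[12pt]{amsart}
\usepackage{amsfonts,amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{observation}[theorem]{Observation}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\ii}{\mathbf{i}}

\begin{document}

\title[Hadamard matrices and uniform mixing]{Symmetric complex Hadamard matrices and Mullin's conjecture on uniform mixing}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
A graph with adjacency matrix $A$ has uniform mixing at time $t$ if
$e^{\ii tA}$ is a multiple of a complex Hadamard matrix. Mullin
conjectured in \cite{mullin} that for $n\ge5$ no Cayley graph of
$\Z_n^d$ has uniform mixing. In this paper we show that the conjecture
fails for \emph{every} $n\ge 5$. For a prime $n$ there is an explicit
counterexample in each even dimension $d\ge4$. For an arbitrary finite
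abelian group $G$ there is a Cayley graph of $G^d$ with uniform mixing
for all sufficiently large even $d$. We also obtain Cayley graphs with
uniform mixing and \emph{irrational eigenvalues}, and \emph{irregular}
graphs with uniform mixing which are not built from the star $K_{1,3}$.
\end{abstract}

\maketitle

{\bf 2020 Mathematics Subject Classification.} Primary 05C50,
secondary 05B20, 81P68.

{\bf Keywords and phrases.} {\it Complex Hadamard matrices, quantum
walks, uniform mixing, Cayley graphs}

\section{Introduction}\label{sec:intro}

All graphs in this paper are finite, simple and undirected, unless
weights are explicitly mentioned. The continuous quantum walk on a graph
with adjacency matrix $A$ is the unitary group $U(t)=e^{\ii tA}$. The
graph has {\it uniform mixing} at time $t$ if all entries of $U(t)$ have
the same modulus. In that case $U(t)$ is a multiple of a {\it symmetric
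complex Hadamard matrix}, and the graph is necessarily connected.

Uniform mixing was first observed on hypercubes \cite{MR}, and it has
turned out to be a rare property. The complete graph $K_n$, $n\ge2$, has
it only for $n\le4$ \cite{ABTW}, and the same restriction holds for the
Hamming graphs $H(d,n)$ \cite{carlson}. Godsil, Mullin and Roy \cite{GMR}
showed that, apart from the Paley graph of order 9, the strongly regular
examples all come from real Hadamard matrices. They also excluded the
even cycles of length at least 6 and the cycles of prime length at least
5; see \cite{CZ, GPY} for recent work on cycles. Many examples are known
among the Cayley graphs of $\Z_2^d$, $\Z_3^d$ and $\Z_4^d$
\cite{mullin, chan, GZ}. Mullin \cite{mullin} conjectured that {\it for
$n\ge5$ no connected Cayley graph of $\Z_n^d$ has uniform mixing}; see
the survey of open problems \cite{CG}. It has also been asked whether a
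Cayley graph with uniform mixing must have integer eigenvalues, and
whether there are irregular examples other than $K_{1,3}$ and its
Cartesian powers (see \cite{GZ, CG} for this circle of questions). Here
we {\it disprove the conjecture for every $n\ge5$} and answer both
questions.

Two comments on earlier work are in order. First, for some even $n$ the
conjecture can be refuted by combining published results, although we
have not seen this pointed out. By \cite{GMR}, a reversible Hadamard
difference set in a group of order divisible by 16 gives a graph with
uniform mixing, and Dillon \cite{dillon2} constructed such sets in
$\Z_{2^r}^2$. This route needs a real Hadamard matrix, so it gives nothing
for odd $n$. To our knowledge no graph with uniform mixing was known
whose order is odd and not a power of 3. Second, the preprint \cite{cao},
which relates uniform mixing to bent functions, announces, as we
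understand it, that abelian Cayley graphs with integer eigenvalues can
have uniform mixing only when the exponent of the group is 2, 3 or 4. The
examples below contradict that statement.

Our construction resembles the method by which Matolcsi and Sz\"oll\H{o}si
\cite{MS} found their non-affine family of order 6. One prescribes which
entries of a symmetric matrix coincide, in such a way that orthogonality
reduces to conditions on sums of unimodular numbers, and these are then
solved directly. We use a pattern taken from the lines of an affine
plane, for which a single sum condition is enough. The Hadamard matrices
obtained are classical: they correspond to the bent functions of Dillon
\cite{dillon1} and of Maiorana and McFarland \cite{mcf, KSW}. The
difficulty is to reach one of them by a walk on an {\it unweighted}
graph. As in \cite{chan, GZ}, we use the fact that at time $2\pi/N$
integer eigenvalues matter only modulo $N$. The new step is that modulo
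$N$ an arbitrary edge weight can be imitated by unweighted edges running
into further coordinates. In Section \ref{sec2} we carry this out for
prime $n$, in Section \ref{sec3} we pass to arbitrary abelian groups, and
in Section \ref{sec4} we treat the two further questions.

\section{Symmetric matrices which are constant along lines}\label{sec2}

We begin with the standard Fourier description of the walk. Let $\Gamma$
be a finite abelian group. For a function $w$ on $\Gamma$ and a character
$\chi$ put
\begin{equation}
\lambda_w(\chi)=\sum_{c\in\Gamma}w(c)\chi(c).
\end{equation}
We write $\lambda_C$ when $w$ is the indicator function of a set $C$. If
$C=-C$ and $0\notin C$, the Cayley graph with connection set $C$ joins $u$
and $v$ when $u-v\in C$. Its eigenvalues are the numbers
$\lambda_C(\chi)$, and
\begin{equation}\label{walk}
U(t)_{u,v}=\frac1{|\Gamma|}\sum_\chi e^{\ii t\lambda_C(\chi)}\chi(u-v).
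\end{equation}
A unimodular function $\varphi$ on the character group is called {\it
bent} if its transform $\sum_\chi\varphi(\chi)\chi(u)$ has modulus
$\sqrt{|\Gamma|}$ for every $u$. Tensor products and unimodular multiples
of bent functions are bent. Formula \eqref{walk} gives the following.

\begin{lemma}\label{crit}
The Cayley graph with connection set $C$ has uniform mixing at time $t$
if and only if $e^{\ii t\lambda_C}$ is bent. The same holds for a real
even weight function in place of $C$. \hfill$\square$
\end{lemma}

Put $\omega_m=e^{2\pi\ii/m}$. We identify $\xi=(x,y)\in\Z_m^2$ with the
character $(a,b)\mapsto\omega_m^{ax+by}$. For the rest of this section
$p\ge5$ is a prime and $\omega=\omega_p$. By a {\it line} we mean one of
the $p+1$ subgroups of order $p$ in $\Z_p^2$, namely
\begin{equation}
\ell_a=\{(s,as):s\in\Z_p\}\quad(0\le a\le p-1),\qquad
\ell_\infty=\{(0,s):s\in\Z_p\}.
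\end{equation}
The annihilator of a line $\ell$ is denoted by $\ell^\perp$.

Consider the symmetric matrix of order $p^2$ which has $\theta_0$ on the
diagonal, and $\theta_\ell$ in position $(u,v)$ whenever
$0\ne u-v\in\ell$. One equation makes it a Hadamard matrix.

\begin{lemma}\label{pattern}
Let $\theta_0$ and the $p+1$ numbers $\theta_\ell$ be unimodular, and
suppose that
\begin{equation}\label{closure}
\sum_\ell\theta_\ell=\theta_0.
\end{equation}
Then the function $\varphi$ which equals $\theta_0$ at the origin and
$\theta_\ell$ on $\ell^\perp\setminus\{0\}$ is bent.
\end{lemma}

\begin{proof}
The annihilators cover the plane and meet only in $0$, so \eqref{closure}
gives $\varphi=\sum_\ell\theta_\ell1_{\ell^\perp}$. The transform of
$1_{\ell^\perp}$ is $p1_\ell$. Hence the transform of $\varphi$ equals
$p\theta_\ell$ on $\ell\setminus\{0\}$ and $p\theta_0$ at the origin.
\end{proof}

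Equation \eqref{closure} is solved as in \cite{MS}. If all but two of the
unknowns $\theta_\ell$ are chosen, and the last two must add up to
$2\Sigma$ with $0<|\Sigma|\le1$, then they are
\begin{equation}\label{pair}
\Sigma\pm\ii\frac{\Sigma}{|\Sigma|}\sqrt{1-|\Sigma|^2}.
\end{equation}
Thus the solutions form non-affine continuous families. The obvious
graphs to try are those whose connection sets are unions of lines. On
such a graph, however, the $\theta_\ell$ take only two values, and this
is too restrictive. The situation changes when two planes are available.

\begin{theorem}\label{thm1}
Let $p\ge5$ be a prime and $d\ge 1$.
\begin{itemize}
\item[(a)] If $d$ is even and $d\ge4$, then $\Z_p^d$ has a connected
Cayley graph with integer eigenvalues which has uniform mixing at time
$2\pi/p^2$.
\item[(b)] For all other $d$, no Cayley graph of $\Z_p^d$ with integer
eigenvalues has uniform mixing at a time of the form $2\pi j/p^k$, with
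$j,k$ integers.
\end{itemize}
\end{theorem}

The graphs in (a) are built from an auxiliary graph, whose {\it degrees}
take over the role of edge weights. Let $r\ge2$, and let $X$ be a graph
whose vertices are the pairs $(i,\ell)$, where $1\le i\le r$ and $\ell$ is
a line. Assume that adjacent vertices always have different first
entries. To an edge $\{(i,\ell),(j,\ell')\}$ we attach the set of those
$(u_1,\dots,u_r)\in(\Z_p^2)^r$ for which
\begin{equation}
u_i\in\ell\setminus\{0\},\qquad u_j\in\ell'\setminus\{0\},\qquad
u_h=0\ \ (h\ne i,j).
\end{equation}
These sets are symmetric, pairwise disjoint, and do not contain $0$. Let
$C(X)$ be their union.

\begin{lemma}\label{degrees}
The Cayley graph with connection set $C(X)$ has integer eigenvalues, and
for a unimodular constant $\gamma$ we have
\begin{equation}\label{factor}
\exp\left(\frac{2\pi\ii}{p^2}\lambda_{C(X)}(\xi_1,\dots,\xi_r)\right)
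=\gamma\,\varphi_1(\xi_1)\cdots\varphi_r(\xi_r).
\end{equation}
Here $\varphi_i$ equals $\theta_\ell=\omega^{-\deg(i,\ell)}$ on
$\ell^\perp\setminus\{0\}$, and $\theta_0=\prod_\ell\theta_\ell$ at the
origin.
\end{lemma}

\begin{proof}
Put $\varepsilon(i,\ell)=1$ if $\xi_i\in\ell^\perp$, and
$\varepsilon(i,\ell)=0$ otherwise. The sum of the character $\xi_i$ over
$\ell\setminus\{0\}$ is $p\varepsilon(i,\ell)-1$. Therefore, if $X$ has
$e$ edges,
\begin{equation}\label{eigen}
\begin{aligned}
\lambda_{C(X)}(\xi_1,\dots,\xi_r)
&=\sum_{\text{edges}}\bigl(p\varepsilon(i,\ell)-1\bigr)
\bigl(p\varepsilon(j,\ell')-1\bigr)\\
&\equiv e-p\sum_{(i,\ell)}\deg(i,\ell)\,\varepsilon(i,\ell)\pmod{p^2}.
\end{aligned}
\end{equation}
A non-zero $\xi_i$ lies in exactly one $\ell^\perp$, while $\xi_i=0$ lies
in all of them. This gives \eqref{factor} with
$\gamma=e^{2\pi\ii e/p^2}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
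For (a) let $r=d/2$. For $1\le i<r$ and integers $0\le a,b\le p-1$, join
$(i,\ell_a)$ to $(i+1,\ell_b)$ exactly when $a+b\ge p$. For a given $a$
there are $a$ such values of $b$, and vice versa. Hence
\begin{equation}\label{deg}
\deg(i,\ell_a)=c_ia,\qquad \deg(i,\ell_\infty)=0,
\end{equation}
where $c_1=c_r=1$ and $c_i=2$ otherwise. For each $i$ the numbers
$\theta_\ell$ of Lemma \ref{degrees} are therefore the $p$ different
$p$th roots of unity, together with one more 1. Their sum is 1, and so is
their product, because $p$ is odd. Thus \eqref{closure} holds, every
$\varphi_i$ is bent by Lemma \ref{pattern}, and Lemma \ref{crit}
completes the proof of (a).

We turn to (b). Suppose that such a graph exists, with connection set
$C$ and $t=2\pi j/p^k$; we may take $k\ge1$. The Galois automorphism
$\omega\mapsto\omega^u$ sends $\lambda_C(\xi)$ to $\lambda_C(u\xi)$. As
the eigenvalues are integers, $\lambda_C$ is invariant under non-zero
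scalars, and by Fourier inversion so is $C$.

Let $R=\Z[\omega_{p^k}]$, and let $g\in R$ be the quadratic Gauss sum, so
that $g^2=\pm p$. Every $\alpha\in R$ with $|\alpha|^2=p^d$ equals $g^d$
times a root of unity. Indeed, $R$ has only one prime ideal above $p$, so
$\alpha/g^d$ is a unit. All its conjugates have modulus 1, and
Kronecker's theorem applies.

Assume first that $d$ is odd, and put
$\alpha=\sum_\xi e^{\ii t(\lambda_C(\xi)-\lambda_C(0))}$. Then
$|\alpha|^2=p^d$ by Lemma \ref{crit}. The terms with $\xi\ne0$ come in
groups of $p-1$ equal ones, so $\alpha\equiv1$ modulo $(p-1)R$. Since
$g^d\equiv\pm g$, we get $g\equiv\zeta$ for a root of unity $\zeta\in R$,
and hence $\zeta^2\equiv\pm1$. A non-zero element of $(p-1)R$ has a
conjugate of modulus at least $p-1>2$. Therefore $\zeta^2=\pm1$, and as
$\ii\notin R$ we have $\zeta=\pm1$. Thus $(g\mp1)/(p-1)$ is an algebraic
integer. But its trace from $\Q(g)$ to $\Q$ is $\mp2/(p-1)$, a
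contradiction.

Finally let $d=2$, so that $C\cup\{0\}$ is a union of $m$ lines, or $C$ is
empty and $m=0$. Put $z=e^{\ii tp}$. The bent function
$e^{\ii t(\lambda_C+m)}$ equals $z^m$ at the origin. Elsewhere it equals
$\theta_\ell=z$ on $m$ of the annihilators and $\theta_\ell=1$ on the
others. In particular $z\ne1$. Its transform on $\ell\setminus\{0\}$ is
$p\theta_\ell+s$, where
\begin{equation}
s=z^m-mz-(p+1-m).
\end{equation}
This value has modulus $p$, so it is divisible by $p$ in $R$, and
consequently $s\in p\Z[z]$. Modulo $p$ the minimal polynomial of $z$ is a
power of $Y-1$ with exponent at least $p-1$. Hence $(Y-1)^3$ divides
$Y^m-mY+m-1$ modulo $p$, which forces $p\mid\binom m2$. So
$m\in\{0,1,p,p+1\}$. In each of these cases some eigenvalue has
multiplicity at least $p^2-p$, and \eqref{walk} gives
$|U(t)_{0,0}|\ge1-2/p>1/p$, again a contradiction.
\end{proof}

For $d=4$ the connection set in (a) is simply
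\begin{equation}\label{explicit}
\{(s,as,s',bs'):\ s,s'\in\Z_p\setminus\{0\},\ \ 1\le a,b\le p-1,\ \
a+b\ge p\}.
\end{equation}
For $p=5$ this gives a graph of degree 160 on 625 vertices. By
\eqref{eigen} its spectrum is
\begin{equation}
\begin{array}{c|cccccccccc}
\text{eigenvalue}&160&40&20&10&5&0&-5&-10&-20&-40\\ \hline
\text{multiplicity}&1&8&8&128&112&120&112&112&8&16
\end{array}
\end{equation}
and every entry of $U(2\pi/25)$ has modulus $1/25$.

\section{Cayley graphs of arbitrary exponent}\label{sec3}

For composite $n$ the cyclic subgroups of order $n$ in $\Z_n^2$ overlap,
so Lemma \ref{pattern} has no direct analogue. However, the function
$\varphi_1$ determined by \eqref{deg} can be written in another way. For
$y\ne0$ we have $(x,y)\in\ell_a^\perp$ exactly when $a\equiv-x/y$, so that
\begin{equation}\label{ratio}
\varphi_1(x,y)=\omega_p^{x/y}\quad(y\ne0),\qquad\varphi_1(x,0)=1.
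\end{equation}
This form does generalize, and it leads to the following result.

\begin{theorem}\label{thm2}
Let $G$ be a finite abelian group of exponent $n\ge2$, let $k\ge3$ be an
integer, and put $s=\lceil k\log_2n\rceil$. For every even $d\ge3ks+3$ the
group $G^d$ has a connected Cayley graph with integer eigenvalues which
has uniform mixing at time $2\pi/n^k$.
\end{theorem}

In particular, taking $G=\Z_n$ and $k=3$, Mullin's conjecture fails for
every $n\ge5$ and every even $d\ge9\lceil3\log_2n\rceil+3$. We first
construct a weighted graph, and then remove the weights.

Every $y\in\Z_m$ can be written as $y=u\delta$, where
$\delta=\gcd(y,m)$ and $u$ is a unit of $\Z_m$. The unit $u$ is determined
modulo $m/\delta$, so $y^\dagger=u^{-1}\delta$ is well defined. The map
$y\mapsto y^\dagger$ is an involution of $\Z_m$, and
$(uy)^\dagger=u^{-1}y^\dagger$ for every unit $u$. (For powers of 2 this
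involution was used by Dillon \cite{dillon2}.) The next lemma is a case
of the Maiorana--McFarland construction \cite{mcf, KSW}.

\begin{lemma}\label{mm}
For any unimodular function $\psi$ on $\Z_m$, the function
$\omega_m^{xy^\dagger}\psi(y)$ is bent on $\Z_m^2$.
\end{lemma}

\begin{proof}
In the sum $\sum_{x,y}\omega_m^{xy^\dagger+ax+by}\psi(y)$ the summation
over $x$ gives zero unless $y^\dagger=-a$. This happens for exactly one
$y$, so the sum has modulus $m$.
\end{proof}

Call a function on (or a subset of) an abelian group of exponent dividing
$n$ {\it rational} if it is invariant under multiplication by all integers
coprime to $n$. A rational set is symmetric. If $w$ is rational and
integer-valued, then every $\lambda_w(\chi)$ is an algebraic integer fixed
by the Galois group of $\Q(\omega_n)$, and hence an integer.

\begin{lemma}\label{weighted}
Let $K$ be a finite abelian group of exponent dividing $n$, and let $N$ be
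a positive multiple of $n^3$. There is a rational function
$w:K\times K\to\Z$ with $w(0)=0$ such that $e^{2\pi\ii\lambda_w/N}$ is
bent.
\end{lemma}

\begin{proof}
For a divisor $m$ of $n$ let $F_m(x,y)\in\{0,\dots,m-1\}$ be the residue
of $xy^\dagger$ modulo $m$, and put
\begin{equation}
w_m(a,b)=\sum_{x,y\in\Z_m}F_m(x,y)\,\omega_m^{-ax-by}.
\end{equation}
We have $F_m(ux,uy)=F_m(x,y)$ for every unit $u$. Hence $w_m$ is rational
and integer-valued, and Fourier inversion gives $\lambda_{w_m}=m^2F_m$.

Now write $K\times K=\bigoplus_j\Z_{m_j}^2$. Regard $w_{m_j}$ as a function
on $K\times K$ supported on the $j$th summand, and put
$w=\sum_j(N/m_j^3)\,w_{m_j}$. Then
\begin{equation}\label{product}
e^{2\pi\ii\lambda_w/N}=\prod_j\omega_{m_j}^{x_jy_j^\dagger},
\end{equation}
which is bent by Lemma \ref{mm}. Replacing $w(0)$ by $0$ only multiplies
this function by a constant.
\end{proof}

\begin{lemma}\label{unweight}
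Let $N\ge 2$, and let $\Gamma_1,\Gamma_2,\Gamma_3$ be finite abelian
groups of exponent dividing $n$. Suppose that each $\Gamma_i$ has $N-1$
subgroups of order divisible by $N$, any two of which meet only in $0$.
Let $w_i:\Gamma_i\to\Z$ be rational, with $w_i(0)=0$. Then there is a
rational set $C\subset\Gamma_1\times\Gamma_2\times\Gamma_3$, each element
of which has exactly two non-zero components, such that for all
characters
\begin{equation}\label{cong}
\lambda_C(\chi_1,\chi_2,\chi_3)\equiv\lambda_{w_1}(\chi_1)
+\lambda_{w_2}(\chi_2)+\lambda_{w_3}(\chi_3)\pmod N.
\end{equation}
\end{lemma}

\begin{proof}
The sum of a character over the non-zero elements of a subgroup $H$ is
$|H|-1$ or $-1$. For $0\le m\le N-1$ let $R_i(m)$ be the set of non-zero
elements of the first $m$ given subgroups of $\Gamma_i$. This set is
rational, and for every character $\chi$ of $\Gamma_i$
\begin{equation}\label{constant}
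\lambda_{R_i(m)}(\chi)\equiv-m\pmod N.
\end{equation}

We read indices modulo 3. Split $\Gamma_i\setminus\{0\}$ into orbits under
multiplication by the integers coprime to $n$. On such an orbit $O$ the
function $w_i$ has a constant value $w_i(O)$. Choose
$m\in\{0,\dots,N-1\}$ with $m\equiv-w_i(O)\pmod N$. Let $C_O$ consist of
the triples whose $i$th component lies in $O$, whose $(i+1)$st component
lies in $R_{i+1}(m)$, and whose remaining component is $0$.

The sets $C_O$ are rational and pairwise disjoint, because the positions
of the two non-zero components determine $i$, and the $i$th component then
determines $O$. Since $\lambda_O(\chi_i)$ is an integer, \eqref{constant}
gives
\begin{equation}
\lambda_{C_O}(\chi_1,\chi_2,\chi_3)
=\lambda_O(\chi_i)\,\lambda_{R_{i+1}(m)}(\chi_{i+1})
\equiv w_i(O)\,\lambda_O(\chi_i)\pmod N.
\end{equation}
Summing over all $i$ and $O$ we obtain \eqref{cong} for
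$C=\bigcup C_O$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
Put $N=n^k$. Write $d=d_1+d_2+d_3$ with even numbers $d_i\ge ks$, and let
$\Gamma_i=G^{d_i}$. Each $\Gamma_i$ contains a copy of $(\Z_n^k)^s$. For a
non-zero vector $\epsilon\in\{0,1\}^s$ the subgroup
\begin{equation}
H_\epsilon=\{(\epsilon_1h,\dots,\epsilon_sh):h\in\Z_n^k\}
\end{equation}
has order $N$. Any non-zero element of $H_\epsilon$ determines $\epsilon$,
so these subgroups meet pairwise only in $0$. Their number is
$2^s-1\ge N-1$.

As $d_i$ is even, Lemma \ref{weighted} provides a rational $w_i$ on
$\Gamma_i$ for which $e^{2\pi\ii\lambda_{w_i}/N}$ is bent. Let $C$ be the
set given by Lemma \ref{unweight}. It is symmetric, it does not contain
$0$, and $\lambda_C$ is integer-valued. By \eqref{cong} the function
$e^{2\pi\ii\lambda_C/N}$ is a tensor product of three bent functions, and
Lemma \ref{crit} applies.
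\end{proof}

\section{Irrational eigenvalues and unequal degrees}\label{sec4}

We have not yet used the free function $\psi$ in Lemma \ref{mm}. It places
our Hadamard matrices in a continuous family, and adding suitable edges
moves $U(t)$ within this family.

\begin{proposition}\label{irr}
For every prime $p\ge5$ and every even $d\ge4$ there is a Cayley graph of
$\Z_p^d$ which has an irrational eigenvalue and has uniform mixing. The
same is true for the groups $G^d$ of Theorem \ref{thm2} if $n=5$ or
$n\ge7$. For these graphs no non-zero multiple of the matrix $U(t)$ at the
stated mixing time has all its entries algebraic.
\end{proposition}

\begin{proof}
In the first case start from the graph of Theorem \ref{thm1}(a), put
$n=p$, and consider the first summand $\Z_n^2$. In the second case start
from the graph of Theorem \ref{thm2}, and consider a summand $\Z_n^2$ of
$\Gamma_1$ as in the proof of Lemma \ref{weighted}. In both cases the
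connection set is disjoint from this summand. By \eqref{ratio} and
\eqref{product}, the corresponding tensor factor of
$e^{\ii t\lambda_C}$ is $\omega_n^{xy^\dagger}$.

Add the two elements $\pm(0,1)$ of the summand to the connection set. This
adds $2\cos(2\pi y/n)$ to the eigenvalues, which is irrational for $y=1$.
The tensor factor above is multiplied by a unimodular function of $y$
alone, so it remains bent by Lemma \ref{mm}.

Finally, two of the eigenvalues of $U(t)$ now have ratio
$e^{2\pi\ii\beta}$ with $\beta$ algebraic and irrational. This ratio is
transcendental by the Gelfond--Schneider theorem, which proves the last
claim.
\end{proof}

For irregular graphs we use a pattern of $2\times2$ circulant blocks,
similar to one in \cite{MS}. Such a matrix splits into the matrix of sums and the
matrix of differences of the paired entries, and the two can be chosen
separately. Let
\begin{equation}
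\sigma=\left[\begin{array}{cc}0&1\\1&0\end{array}\right],\qquad
B=\left[\begin{array}{cc}1&0\\0&0\end{array}\right],\qquad
P_\pm=\frac{I\pm\sigma}2 .
\end{equation}
Taking $I$ for the sums and $\ii\sigma$ for the differences we get
\begin{equation}\label{M}
M=I\otimes P_++\ii\sigma\otimes P_-
=\frac12\left[\begin{array}{rrrr}
1&1&\ii&-\ii\\
1&1&-\ii&\ii\\
\ii&-\ii&1&1\\
-\ii&\ii&1&1
\end{array}\right].
\end{equation}
The irregularity will be confined to the sums, where the walk returns to
the identity.

\begin{theorem}\label{thm3}
For every $d\ge5$ there is a connected graph on $2^{d+2}$ vertices, with
integer eigenvalues and with the two different degrees $d+2^{d-1}$ and
$d+5\cdot2^{d-2}$, which has uniform mixing at time $\pi/4$.
\end{theorem}

\begin{proof}
Let $Q$ be the adjacency matrix of the cube on $\Z_2^d$. Let $H$ be the
subgroup of vectors of even weight, of order $h=2^{d-1}\ge16$, and let
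$H'$ be a subgroup of index 4 in $H$. Denote by $J_H$ the matrix with entry
1 in position $(u,v)$ if $u-v\in H$ and 0 otherwise, and define $J_{H'}$
in the same way. On the vertex set $\Z_2\times\Z_2\times\Z_2^d$ put
$A=I\otimes I\otimes Q+A'$, where
\begin{equation}
A'=\sigma\otimes I\otimes I+\sigma\otimes\sigma\otimes(J_H-I)
+B\otimes(I+\sigma)\otimes(J_H-J_{H'}).
\end{equation}
The four terms of $A$ are symmetric $0$--$1$ matrices with zero diagonal.
Their supports are disjoint; for the first and the last term this is
because $H$ has no vector of weight one. So $A$ is the adjacency matrix
of a graph, and its degrees are $d+h$ and $d+5h/2$.

We now diagonalize the second and third tensor factors. On a character of
$\Z_2^d$ the pair $(J_H,J_{H'})$ takes one of the values $(h,h/4)$,
$(0,h/4)$, $(0,0)$. Where the middle factor $\sigma$ equals $-1$, the
matrix $A'$ acts on the first factor as $(2-h)\sigma$ or $2\sigma$. Since
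$8\mid h$, its exponential at time $\pi/4$ is $\ii\sigma$. Where the
middle factor equals $+1$, the matrix $A'$ acts as one of
\begin{equation}
\left[\begin{array}{cc}3h/2&h\\h&0\end{array}\right],\qquad
\left[\begin{array}{cc}-h/2&0\\0&0\end{array}\right],\qquad
\left[\begin{array}{cc}0&0\\0&0\end{array}\right].
\end{equation}
The first of these has eigenvalues $2h$ and $-h/2$. Thus all eigenvalues
here are multiples of 8, and the exponential at time $\pi/4$ is $I$.

It follows that $e^{\ii\pi A'/4}=M\otimes I$, with $M$ as in \eqref{M}. The
matrices $A'$ and $I\otimes I\otimes Q$ commute and have integer
eigenvalues. Therefore $A$ has integer eigenvalues, and
\begin{equation}
U(\pi/4)=M\otimes\left(\frac{I+\ii\sigma}{\sqrt2}\right)^{\otimes d},
\end{equation}
all of whose entries have the same modulus.
\end{proof}

The smallest of these graphs has 128 vertices, of degrees 21 and 45. None
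of them has $K_{1,3}$ as a Cartesian factor, since otherwise two of its
eigenvalues would differ by $\sqrt3$.

Mullin \cite{mullin} also asked about the mixing times. We do not know
whether a {\it regular} graph can have uniform mixing at a time which is
not a rational multiple of $\pi$. The non-affine solutions of
\eqref{closure} show that this does happen if edges may carry signs. (For
other results on signed graphs see \cite{chiral}.)

\begin{observation}
On $\Z_5^2$ give weight $+1$ to the non-zero points of two lines, and
weight $-1$ to the non-zero points of two other lines. The resulting
signed Cayley graph has uniform mixing at $t=\frac15\arccos(-\frac14)$,
which is not a rational multiple of $\pi$.
\end{observation}

\begin{proof}
The eigenvalue is $0$ at the origin. On $\ell^\perp\setminus\{0\}$ it is 5
times the weight of $\ell$. With $z=e^{5\ii t}$, condition \eqref{closure}
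reads $2+2(z+\overline z)=1$, and this is solved by \eqref{pair} with
$\Sigma=-1/4$. As $z+\overline z=-1/2$ is not an algebraic integer, $z$ is
not a root of unity.
\end{proof}

To sum up, every finite abelian group has a power which carries a Cayley
graph with uniform mixing, and for a group of prime order $p\ge5$ the
fourth power is enough. Mullin's conjecture is therefore false for each
$n\ge5$. Moreover, uniform mixing forces neither integer eigenvalues on a
Cayley graph, nor a factor $K_{1,3}$ on an irregular graph.

We have not determined all pairs $(n,d)$ for which $\Z_n^d$ has a Cayley
graph with uniform mixing. For primes $p\ge5$, Theorem \ref{thm1}(b)
excludes odd $d$ and $d=2$ only for integer eigenvalues and for the times
stated there. For composite $n$ it would be good to know whether the
logarithmic bound on $d$ in Theorem \ref{thm2} can be replaced by an
absolute constant.

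\end{document}
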